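\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ev}{\textsc{es}}
\newcommand{\ES}{\mathsf{ES}}
\newcommand{\cES}{\mathsf{cES}}
\newcommand{\bES}{\mathsf{bfES}}
\newcommand{\PN}{\mathsf{PN}}
\newcommand{\ON}{\mathsf{ON}}
\newcommand{\FN}{\mathsf{FN}}
\newcommand{\fE}{\mathcal{E}}
\newcommand{\fU}{\mathcal{U}}
\newcommand{\fN}{\mathcal{N}}
\newcommand{\fB}{\mathcal{B}}
\newcommand{\pre}[1]{{}^\bullet{#1}}
\newcommand{\post}[1]{{#1}^\bullet}
\newcommand{\Sp}{S^{\mathrm p}}
\newcommand{\Sn}{S^{\mathrm n}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

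\title{General Event Structures and Petri Nets with Persistence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Persistent places, whose tokens are read and never consumed, let Petri
nets express disjunctive causes. Baldan, Bruni, Corradini, Gadducci,
Melgratti and Montanari proposed a chain of coreflections between
irredundant nets with persistence and locally connected event structures.
We show that its second link fails: the functor from occurrence nets to
event structures has no left adjoint.

We then prove a corrected result without either hypothesis. Once morphisms
are prevented from merging persistent places, or are identified when they
differ only on such places, the category of \emph{all} event structures
with binary conflict coreflects into a full subcategory of nets with
persistence. Through an unfolding, \emph{all} nets with persistence are
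related by a coreflection to the \emph{bundle-free} event structures, a
class that strictly contains the connected ones. This class is the largest
possible for a semantics extending Winskel's. Finally, no functor from nets
to the whole category of event structures that gives ordinary occurrence
nets their usual meaning has a left adjoint.
\end{abstract}

\section{Introduction}

Petri nets describe a concurrent system through its resources, event
structures through the dependencies between its actions. The two views are
tied together by the unfolding of Nielsen, Plotkin and
Winskel~\cite{NPW}. Winskel~\cite{Win} showed that it yields a chain of
coreflections from safe nets, through occurrence nets, to prime event
structures and prime algebraic domains. Thus each net has a best
description as a prime event structure, and each prime event structure is
realised by a free net.

In a general event structure an event can have several alternative sets of
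causes. A natural counterpart in nets is the \emph{persistent place} of
Crazzolara and Winskel~\cite{CW}, which stays marked forever as soon as one
of its producers has fired. Baldan, Bruni, Corradini, Gadducci, Melgratti
and Montanari~\cite{BBC} set out to extend Winskel's chain to nets with
such places (\emph{p-nets}). They work under two hypotheses. Nets are
\emph{irredundant}: an arc from a transition to a persistent place is never
accompanied by a longer path. Event structures are \emph{locally
connected}, a weakening of the connectedness of~\cite{BCG}. They suggest
that the first hypothesis could be lifted, and they regard their result as
a step towards an operational model for general event structures. The
statement one would like to have is a coreflection between all event
structures and all p-nets. In this paper we determine how much of it is
true.

\begin{figure}[t]
\[
\begin{array}{c@{\qquad\qquad}c@{\qquad\qquad}c}
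\xymatrix@R=.9pc@C=.7pc{
 *+[F]{a}\ar[d] && *+[F]{b}\ar[d]\\
 *++[o][F=]{o}\ar[dr] && *++[o][F=]{o'}\\
 & *+[F]{c} & }
&
\xymatrix@R=.9pc@C=.7pc{
 *+[F]{a}\ar[dr] && *+[F]{b}\ar[dl]\\
 & *++[o][F=]{o}\ar[d] &\\
 & *+[F]{c} & }
&
\xymatrix@R=.9pc@C=.7pc{
 *+[F]{a}\ar[d] && *+[F]{b}\ar[d]\\
 *++[o][F=]{o'} && *++[o][F=]{o}\ar[dl]\\
 & *+[F]{c} & }
\\[2mm]
O_a & O_\vee & O_b
\end{array}
\]
\caption{Running example. The places shown are persistent. Each transition
also consumes from a marked non-persistent place of its own, not drawn.}
\label{fig:run}
\end{figure}

The starting point is that the coreflection between occurrence p-nets and
locally connected event structures~\cite[Theorem~5.9]{BBC} does not hold.
Let $E_\wedge$ be the event structure where $c$ needs both $a$ and $b$. It
can be simulated by each of the nets in Figure~\ref{fig:run}. A free net
for $E_\wedge$ would map to $O_\vee$ through $O_a$ and also through $O_b$,
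and the two maps cannot coincide (Proposition~\ref{pr:counter}). The
trouble is that a morphism may merge two persistent places. We consider two
remedies: forbidding this, or ignoring the action of morphisms on
persistent places. Both leave the morphisms of ordinary nets unchanged, and
for both we prove the following.

\begin{enumerate}
\item Every event structure, locally connected or not, has a free
  \emph{flow p-net}, that is, a p-net whose non-persistent places are used
  at most once per run. This is a coreflection, so the whole category of
  event structures embeds fully and faithfully into p-nets
  (Theorem~\ref{th:flow}).
\item Every p-net, irredundant or not, has a universal unfolding. It gives
  a coreflection between all p-nets and the \emph{bundle-free} event
  structures, those in which an event that always needs one out of a set
  of mutually exclusive events always needs the same one
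  (Theorem~\ref{th:chain}). Connected event structures, or equivalently
  weak prime domains, coreflect into them.
\item The class in (2) is optimal: for any semantics that extends
  Winskel's, an event structure with a free net is bundle-free
  (Theorem~\ref{th:max}).
\item The two halves of the desired statement cannot be combined, even by
  giving up Winskel's semantics: no functor from p-nets to all event
  structures that is correct on finite ordinary occurrence nets has a left
  adjoint (Theorem~\ref{th:nogo}).
\end{enumerate}
Results (3) and (4) hold however one defines morphisms into nets with
persistent places. As in~\cite{BBC}, conflict is binary, nets are
unweighted, and every transition consumes some token.

Several ingredients come from earlier work. Turning the clauses of a
conjunctive normal form into places is the idea behind the construction
in~\cite{BBC}; at the level of objects it also underlies the translations
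of van Glabbeek and Plotkin~\cite{GP}. Bundles are due to
Langerak~\cite{Lan}, and their non-exclusive variant appears in~\cite{LBK}.
Flow p-nets are modelled on Boudol's flow nets~\cite{Bou}. Building a net
from all its admissible places, with morphisms that act backwards on
places, is the method of regions~\cite{NRT,WN}. Our unfolding is a variant
of those in~\cite{Win,CW,BBC}. De Visme and Winskel~\cite{VW} use the map
from $E_\wedge$ to its disjunctive version to explain why general event
structures do not unfold to prime ones, and they respond with an
equivalence on maps; our counterexample is an analogue for places. The
recent universal unfoldings of unsafe nets~\cite{HW,Kock,LP} address a
different obstacle, the symmetry between tokens, and do not involve
persistence.

\subsection{Structure of the paper}
Section~\ref{sec:es} introduces bundle-free event structures and shows that
they are coreflective. Section~\ref{sec:nets} presents p-nets and their
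morphisms, and Section~\ref{sec:unf} their unfolding.
Section~\ref{sec:free} contains the counterexample and the coreflections.
Section~\ref{sec:max} proves that they cannot be extended, and
Section~\ref{sec:conc} concludes.

\section{Event Structures and Bundles}
\label{sec:es}

We first recall the category of event structures used in~\cite{BBC}, and
then single out the subcategory that matches unfoldings.

\begin{defi}[event structure]
An \emph{event structure} (\ev) is a triple $\langle E,\vdash,\#\rangle$,
where $\#$ is a binary \emph{conflict} relation on $E$ and the
\emph{enabling} relation $\vdash$ relates finite subsets of $E$ to events
and is monotone in its first argument. Events not in conflict are
\emph{consistent}. A \emph{run} is a sequence $e_1\dots e_n$ of distinct,
pairwise consistent events with $\{e_1,\dots,e_{i-1}\}\vdash e_i$ for all
$i$. A \emph{configuration} is the set of events of a run. Every \ev\ is
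assumed \emph{live}: no event is in conflict with itself, and any two
consistent events, possibly equal, lie in a common configuration.
\end{defi}

Our configurations are the finite configurations of~\cite{BBC}; the
infinite ones play no role in the definition of the category. Note that
$e\in C$ implies $C\vdash e$ for a configuration $C$. Call a set of events
\emph{exclusive} if its distinct elements are in conflict, i.e., if no
configuration contains two of them.

\begin{defi}[category of \ev]
A \emph{morphism} $f:E\to E'$ is a partial function such that inverse
images of exclusive sets are exclusive, and $f(C)\vdash' f(e)$ whenever $C$
is a configuration, $C\vdash e$ and $f(e)$ is defined. The resulting
category is $\ES$.
\end{defi}

The first requirement says that distinct consistent events on which $f$ is
defined have distinct consistent images. Hence morphisms send
configurations to configurations and are injective on each of them.

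\begin{defi}[guard, bundle, bundle-free \ev]
A \emph{guard} of an event $e$ is a set of events that meets every
configuration enabling $e$. An event $x$ is a \emph{cause} of $e$ if
$\{x\}$ is a guard of $e$. A \emph{bundle} of $e$ is an exclusive guard of
$e$. An \ev\ is \emph{bundle-free} if it has only trivial bundles, in the
sense that every bundle of an event contains a cause of that event. We
write $\bES$ for the full subcategory of bundle-free \ev s.
\end{defi}

Guards are non-empty, by liveness. For a bundle $X$ of $e$, let $X_e$ be
the set of the $x\in X$ that belong to some configuration enabling $e$.

\begin{lem}[properties of bundles]\label{le:bundle}
Let $X$ be a bundle of $e$.
\begin{enumerate}
\item $e\notin X$.
\item A subset $X'\subseteq X$ is a guard of $e$ iff $X_e\subseteq X'$. In
  particular, $X$ contains a cause of $e$ iff $|X_e|=1$.
\item If $f$ is a morphism and $f(k)=e$, the inverse image of a guard
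  (bundle) of $e$ is a guard (bundle) of $k$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In a run ending with $e$, some earlier event is in $X$, and the run has
at most one event in $X$. (2) Each configuration enabling $e$ contains
exactly one element of $X$. (3) If a configuration $C$ enables $k$, then
$f(C)$ is a configuration enabling $e$.
\end{proof}

Following~\cite{BBC,BCG}, an \ev\ is \emph{connected} if any two minimal
configurations enabling an event $e$ are linked by a chain of such
configurations in which $C\cup C'\cup\{e\}$ is consistent for consecutive
$C,C'$. It is shown in~\cite{BCG} (see~\cite[Section~2]{BBC}) that the full
subcategory $\cES$ of connected \ev s is coreflective in $\ES$ and
equivalent to the category of weak prime domains. An \ev\ is \emph{locally
connected} if each event $e$ has a family of minimal guards, each connected
by consistency, such that every configuration meeting all of them enables
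$e$.

\begin{lem}[connected implies bundle-free]\label{le:conn}
Every connected \ev\ is bundle-free.
\end{lem}

\begin{proof}
Let $X$ be a bundle of $e$. Consecutive configurations of a chain as above
contain the same element of $X$, because their union is consistent. So one
element of $X$ lies in all minimal configurations enabling $e$, and it is a
cause of $e$.
\end{proof}

\begin{exa}\label{ex:incomp}
Local connectedness and bundle-freeness are incomparable. Let $E_\times$
have initially enabled events $a,b,c,d$, with $a\#c$ and $b\#d$, and an
event $e$ enabled by $\{a,b\}$ and by $\{c,d\}$. As observed in~\cite{BBC},
the guards $\{a,d\}$ and $\{b,c\}$ make it locally connected. However,
$\{a,c\}$ is a bundle of $e$, and $e$ has no cause.

Conversely, take initially enabled events $a,b,c$, with $a\#c$ and $b\#c$,
and let each of them alone enable $e$. Every guard of $e$ contains $a$ and
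$b$, so there are no bundles. But the only minimal guard is $\{a,b,c\}$, so
this \ev\ is neither locally connected nor connected.
\end{exa}

Any \ev\ can be made bundle-free by splitting events, without changing its
poset of configurations.

\begin{prop}[coreflection between $\ES$ and $\bES$]\label{pr:B}
The inclusion $\bES\to\ES$ has a right adjoint $\fB$. The counit
$\beta:\fB(E)\to E$ induces an isomorphism between the posets of
configurations.
\end{prop}

\begin{proof}
Consider the pairs $(C,e)$ where $C$ is a configuration of $E$ and
$C\vdash e$. Let $\sim$ be the least equivalence on them such that
\begin{enumerate}
\item[(a)] $(C,e)\sim(C',e)$ if $C\subseteq C'$;
\item[(b)] $(f(D),f(k))\sim(f(D'),f(k))$ if $f:K\to E$ is a morphism, $K$
  is bundle-free, $f(k)$ is defined and $D,D'$ are configurations enabling
  $k$.
\end{enumerate}
Write $[C,e]$ for the class of $(C,e)$. Equivalent pairs have the same
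second component, so we may put $\beta([C,e])=e$. For a configuration $C$
let $\widehat C=\{[C,e]\mid e\in C\}$. By (a), $C\subseteq C'$ iff
$\widehat C\subseteq\widehat{C'}$.

The events of $\fB(E)$ are the elements of the sets $\widehat C$. Two of
them are consistent when some $\widehat C$ contains both, and $Z\vdash p$
when $\widehat C\subseteq Z$ for some $(C,e)\in p$. By (a), for an event
$p$ with $\beta(p)=e$ we have
\begin{equation}\label{eq:hat}
\widehat C\vdash p\quad\text{iff}\quad C\vdash e\ \text{ and }\ p=[C,e].
\end{equation}

\emph{Configurations.} If a run with event set $C$ can be extended by $e$,
then $\widehat{C\cup\{e\}}=\widehat C\cup\{[C,e]\}$ is consistent and
$\widehat C\vdash[C,e]$. Conversely, suppose $\widehat C\vdash p$, where
$p\notin\widehat C$ is consistent with all of $\widehat C$. Then $p=[C,e]$
by~\eqref{eq:hat}, so $e\notin C$, and $e$ is consistent with all of $C$.
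Thus $C\cup\{e\}$ is a configuration. By induction on runs, the
configurations of $\fB(E)$ are exactly the sets $\widehat C$. It follows
that $\fB(E)$ is live and, using~\eqref{eq:hat}, that $\beta$ is a
morphism.

\emph{Universality.} Let $f:K\to E$ with $K$ bundle-free. When $f(k)$ is
defined, put $\hat f(k)=[f(D),f(k)]$ for any configuration $D\vdash k$; by
(b) the choice is irrelevant. Choosing $D\ni k$ shows that $\hat f(k)$ is
an event and that $\hat f(D)=\widehat{f(D)}$ for every configuration $D$.
So $\hat f$ preserves consistency. It is injective on configurations
because $\beta\hat f=f$, and it preserves enabling by~\eqref{eq:hat}. If
$g$ is any morphism with $\beta g=f$, then $g(D)$ is a configuration with
image $f(D)$, hence $g(D)=\widehat{f(D)}$. This forces $g=\hat f$.

\emph{Bundle-freeness.} Let $Z$ be a bundle of $p$. For $(C,e)\in p$ let
$z(C)$ be the only element of $\widehat C\cap Z$. A step of type (a) does
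not change $z$. For a step of type (b) within $p$ we have $\hat f(k)=p$, so
$\hat f^{-1}(Z)$ is a bundle of $k$ and contains a cause $y$ of $k$. Then
$y\in D\cap D'$ and $z(f(D))=\hat f(y)=z(f(D'))$. Hence $z$ is constant on
$p$, and by~\eqref{eq:hat} its value is a cause of $p$.
\end{proof}

\section{Nets with Persistence}
\label{sec:nets}

In this section we fix the categories of nets. The objects are those
of~\cite{BBC}, without the irredundancy requirement.

\begin{defi}[p-net]
A \emph{p-net} $N$ has a set $S=\Sp\uplus\Sn$ of \emph{persistent} and
\emph{non-persistent} places, a set $T$ of transitions, a pre-set
$\pre t\subseteq S$ and a post-set $\post t\subseteq S$ for each $t\in T$,
and a set $u_0\subseteq\Sn$ of \emph{initial} places. We require
$\pre t\cap\Sn\neq\emptyset$ for all $t$. A p-net is \emph{ordinary} if
$\Sp=\emptyset$.
\end{defi}

For a place $s$, we write $\pre s=\{t\mid s\in\post t\}$ for its
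\emph{producers} and $\post s=\{t\mid s\in\pre t\}$ for its
\emph{consumers}. A place that is not initial and has neither producers nor
consumers is \emph{isolated}. Such places have no effect and, as is
customary, we assume there are none. Pre- and post-sets may be infinite.

Let $\sigma=t_1\dots t_n$ be a sequence of transitions. For $s\in\Sn$ put
\[
u_\sigma(s)=[s\in u_0]+\sum_{i=1}^n\bigl([s\in\post{t_i}]-[s\in\pre{t_i}]\bigr),
\]
where a bracket is $1$ if its content is true and $0$ otherwise. For
$s\in\Sp$ let $u_\sigma(s)$ be $1$ if some $t_i$ produces $s$, and $0$
otherwise. A place is \emph{marked after} $\sigma$ if $u_\sigma(s)\ge1$.
The sequence is a \emph{firing sequence} if, for each $i$, all places of
$\pre{t_i}$ are marked after $t_1\dots t_{i-1}$. The net is \emph{safe} if
$u_\sigma\le1$ for all firing sequences.

\begin{defi}[p-net morphism]\label{de:mor}
A \emph{morphism} $f:N\to N'$ consists of a partial function from $T$ to
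$T'$ and a relation between $S$ and $S'$, both denoted by $f$, such that
for every $s'\in S'$:
\begin{enumerate}
\item[(M1)] the places in $f^{-1}(s')$ are persistent if $s'$ is, and
  non-persistent otherwise;
\item[(M2)] $f^{-1}(s')$ contains exactly one initial place if $s'$ is
  initial, and none otherwise;
\item[(M3)] the sets $\pre s$, for $s\in f^{-1}(s')$, are pairwise disjoint
  with union $f^{-1}(\pre{s'})$;
\item[(M4)] the sets $\post s$, for $s\in f^{-1}(s')$, are pairwise
  disjoint with union $f^{-1}(\post{s'})$.
\end{enumerate}
With composition of partial functions and of relations, this gives the
category $\PN$.
\end{defi}

Write $f(s)$ for the set of places related to $s$. Conditions (M2)--(M4)
say equivalently that $f$ maps $u_0$, $\pre t$ and $\post t$ onto $u_0'$,
$\pre{f(t)}$ and $\post{f(t)}$, the last two being empty if $f(t)$ is
undefined, and that distinct places within one of these sets have disjoint
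images. This is the notion of morphism in~\cite{BBC}, except that there
each $f(s)$ must be finite.

\begin{rem}
The finiteness requirement has to be dropped. The empty \ev\ is an initial
object, so a free net for it would be initial too. But under that
requirement a net with $\kappa$ initial places maps only to nets with at
most $\max(\kappa,\aleph_0)$ initial places. Our negative results use only
target nets with finitely many places, so they hold with or without the
requirement.
\end{rem}

We now introduce the two ways of dealing with the merging of persistent
places.

\begin{defi}[separated and equivalent morphisms]
A morphism $f$ is \emph{separated} if $|f^{-1}(s')|\le1$ for every
persistent $s'$. Separated morphisms form a subcategory $\PN_{\mathrm s}$.
Parallel morphisms are \emph{equivalent}, written $f\approx g$, if they
agree on transitions and on non-persistent places. By (M1) this is a
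congruence, and $\PN_\approx$ denotes the quotient of $\PN$.
\end{defi}

From now on the subscript $\star$ stands for either $\mathrm s$ or
$\approx$. The three categories have the same objects, and the same arrows
into ordinary nets.

\begin{lem}[morphisms are simulations]\label{le:sim}
Let $f:N\to N'$ be a morphism and $\sigma$ a firing sequence of $N$. The
sequence $f\sigma$, from which undefined images are omitted, is a firing
sequence of $N'$. A place $s'$ is marked after $f\sigma$ iff some place of
$f^{-1}(s')$ is marked after $\sigma$.
\end{lem}

\begin{proof}
For non-persistent $s'$, (M2)--(M4) give
$u_{f\sigma}(s')=\sum_{s\in f^{-1}(s')}u_\sigma(s)$, with finitely many
non-zero terms, all positive. For persistent $s'$ the second claim is (M3).
The first claim follows by induction on $\sigma$, since each place of
$\pre{f(t)}$ is related to a place of $\pre t$.
\end{proof}

\section{Unfolding Nets with Persistence}
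\label{sec:unf}

We define two classes of nets whose transitions can be read as events, and
show that every p-net unfolds to a net of the smaller class.

\subsection{Flow p-nets and occurrence p-nets}

\begin{defi}[flow and occurrence p-nets]
Let $O$ be a p-net in which every transition occurs in some firing
sequence. It is a \emph{flow p-net} if along any firing sequence each
non-persistent place receives at most one token, the initial one included.
It is an \emph{occurrence p-net} if $|\pre s|+[s\in u_0]\le1$ for each
non-persistent place $s$. The corresponding full subcategories of $\PN$ are
$\FN$ and $\ON$, and similarly with a subscript $\star$.
\end{defi}

In both cases every place that is not initial has a producer, and initial
places have none. The occurrence p-nets of~\cite{BBC} belong to $\ON$. They
are in addition irredundant, and the producers of each of their places are
connected by consistency.

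\begin{lem}[transitions fire at most once]\label{le:once}
Every occurrence p-net is a flow p-net. In a flow p-net no firing sequence
repeats a transition.
\end{lem}

\begin{proof}
Before a transition fires for the second time, a non-persistent place in
its pre-set must have received two tokens. In a flow p-net this is
impossible. In an occurrence p-net it means that the only producer of that
place has already fired twice, so there is no first repetition. Without
repetitions, a non-persistent place of an occurrence p-net receives at most
one token.
\end{proof}

\subsection{Unfolding}

In contrast with~\cite{BBC}, we keep a single copy of each persistent
place. Any splitting of events that this leaves undone is delegated to the
functor $\fB$.

\begin{defi}[unfolding]
Given a p-net $N$, let $S_0=\{\pair s\bot\mid s\in u_0\}$. Let $T_{k+1}$
consist of the pairs $\pair tX$ such that $t\in T$, $X\subseteq S_k$ and
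the first projection is a bijection from $X$ to $\pre t\cap\Sn$. For such a
pair $e=\pair tX$ put
\[
\pre e=X\cup(\pre t\cap\Sp),\qquad
\post e=\{\pair se\mid s\in\post t\cap\Sn\}\cup(\post t\cap\Sp),
\]
and obtain $S_{k+1}$ from $S_k$ by adding all these $\pair se$. The net
$V(N)$ has transitions $\bigcup_kT_k$, non-persistent places
$\bigcup_kS_k$, initial places $S_0$, and the persistent places of $N$ that
appear in its pre- and post-sets.

The \emph{unfolding} $\fU(N)$ is the subnet of $V(N)$ formed by the
transitions that occur in firing sequences, their post-sets and $S_0$. The
\emph{folding} $\varepsilon_N:\fU(N)\to N$ is the first projection on pairs
and the inclusion on persistent places.
\end{defi}

The nets $\fU(N)$ and $V(N)$ have the same firing sequences, so $\fU(N)$ is
an occurrence p-net. The folding is bijective on initial places, pre-sets
and post-sets, hence it is a separated morphism. For ordinary nets this is
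the classical unfolding.

Every firing sequence of $N$ is the image of one of $\fU(N)$. Indeed, if
its first $k$ steps have been lifted and $t$ is next, Lemma~\ref{le:sim}
lets us choose a marked place of $S_k$ over each $s\in\pre t\cap\Sn$. The
chosen set $X$ gives a transition $\pair tX$ that can fire.

\begin{prop}[coreflection between p-nets and occurrence p-nets]
\label{pr:unf}
The unfolding extends to a right adjoint of each of the inclusions
$\ON\to\PN$ and $\ON_\star\to\PN_\star$.
\end{prop}

\begin{proof}
Let $O$ be an occurrence p-net and $f:O\to N$ a morphism. The \emph{rank}
of a transition of $O$ is the least length of a firing sequence ending with
it. For a non-persistent place $b$ of $O$ let $\mathit{pr}(b)$ be its
producer, or $\bot$ if $b$ is initial. If $b\in\pre e$ is not initial, then
$\mathit{pr}(b)$ has smaller rank than $e$. Put $h(b)=f(b)$ on persistent
places and $h(\bot)=\bot$, and define by recursion on rank
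\begin{equation}\label{eq:lift}
\begin{aligned}
h(b)&=\{\pair s{h(\mathit{pr}(b))}\mid s\in f(b)\}
  &&\text{for non-persistent $b$},\\
h(e)&=\bigl\langle f(e),\ \textstyle\bigcup\{h(b)\mid b\in\pre e
  \text{ non-persistent}\}\bigr\rangle
  &&\text{when $f(e)$ is defined}.
\end{aligned}
\end{equation}
The first line makes sense because $f(b)\subseteq\post{f(x)}$ if $x$
produces $b$, so $f(b)$ is empty when $f(x)$ is undefined.

The sets $f(b)$, for $b\in\pre e$, are disjoint with union $\pre{f(e)}$. By
induction, therefore, $h(e)\in T_k$ if $e$ has rank $k$, and $h$ maps
$\pre e$ onto $\pre{h(e)}$ with disjoint images. The same holds for
post-sets and initial places by the first line of~\eqref{eq:lift} and the
corresponding property of $f$. So $h:O\to V(N)$ is a morphism. By
Lemma~\ref{le:sim} it sends transitions into $\fU(N)$, and then also
places, as each place of $O$ is initial or has a producer. Clearly
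$\varepsilon_Nh=f$, and $h$ is separated if $f$ is.

Now let $g:O\to\fU(N)$ satisfy $\varepsilon_Ng\approx f$. For
non-persistent $b$, the set $g(b)$ is contained in $S_0$ or in the post-set
of $g(\mathit{pr}(b))$, and $\pre{g(e)}=g(\pre e)$ for all $e$. Hence $g$
satisfies~\eqref{eq:lift}, and $g\approx h$ by induction on rank. If
$\varepsilon_Ng=f$, then $g$ and $h$ agree on persistent places too. This
is the universal property of $\varepsilon_N$ in all three categories.
\end{proof}

\section{Event Structures and Free p-Nets}
\label{sec:free}

In this section we extract an \ev\ from a flow p-net, explain why this
functor has no left adjoint on $\FN$ or $\ON$, and construct the left
adjoint on $\FN_\star$.

\begin{defi}[\ev\ of a flow p-net]
The events of $\fE(O)$ are the transitions of $O$. We let $X\vdash e$ if
every place in $\pre e$ is initial or has a producer in $X$, and $e\#e'$ if
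no firing sequence contains both. For a morphism $f$, we let $\fE(f)$ be
its action on transitions.
\end{defi}

\begin{lem}[runs are firing sequences]\label{le:E}
The runs of $\fE(O)$ are the firing sequences of $O$, and $\fE$ is a
functor from $\FN$ and from $\FN_\star$ to $\ES$. For a non-persistent
place $b$, the sets $\pre b$ and $\post b$ are exclusive. For any
non-initial place $b$, the set $\pre b$ is a guard of every $e\in\post b$.
\end{lem}

\begin{proof}
The last two claims follow from the definitions. Firing sequences are runs
by Lemma~\ref{le:once}. Conversely, let $\sigma e$ be a run with $\sigma$ a
firing sequence. Each $b\in\pre e$ has received a token during or before
$\sigma$. If $b$ is non-persistent the token is still there, since
$\post b$ is exclusive. So $\sigma e$ is a firing sequence. In particular
$\fE(O)$ is live.

Let $f$ be a morphism of flow p-nets. By Lemmas~\ref{le:sim}
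and~\ref{le:once}, distinct consistent events in its domain have distinct
consistent images. Suppose $X\vdash e$ and $b'\in\pre{f(e)}$. Then
$b'\in f(b)$ for some $b\in\pre e$. If $b$ is initial so is $b'$, and if
$x\in X$ produces $b$ then $f(x)$ produces $b'$. Thus $f(X)\vdash f(e)$.
\end{proof}

\subsection{Two obstructions}

Theorem~5.9 of~\cite{BBC} asserts a coreflection in which $\fE$, from the
occurrence p-nets of that paper to locally connected \ev s, is the right
adjoint. (Its statement names the adjoints in the opposite order; the proof
shows what is meant.) Recall that $E_\wedge$ has initially enabled events
$a,b$, an event $c$ enabled by $\{a,b\}$, and no conflicts. It is prime,
hence connected and locally connected.

\begin{prop}[no free net when places can be merged]\label{pr:counter}
There is no universal arrow from $E_\wedge$ to $\fE$, whether $\fE$ is
defined on $\FN$, on $\ON$, or on the category of occurrence p-nets
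of~\cite{BBC}.
\end{prop}

\begin{proof}
The nets of Figure~\ref{fig:run} are objects of all three categories. For
$i\in\{a,b\}$, the identity on events is a morphism $E_\wedge\to\fE(O_i)$.
There is also a morphism $g_i:O_i\to O_\vee$ that sends $o$ and $o'$ to $o$
and is the identity elsewhere.

Suppose that $\eta:E_\wedge\to\fE(M)$ is universal. Then there are
$h_i:M\to O_i$ such that $\fE(h_i)\eta$ is the identity on events. By
uniqueness $g_ah_a=g_bh_b$; call this morphism $h$. Let $e=\eta(c)$. Since
$h_i(e)=c$, there is $p_i\in\pre e$ with $o\in h_i(p_i)$. Then
$o\in h(p_a)\cap h(p_b)$, and distinct places of $\pre e$ have disjoint
images, so $p_a=p_b$. This place is persistent, hence not initial, and it
has a producer $x$. From $o\in h_i(p_i)\subseteq\post{h_i(x)}$ we get
$h_i(x)=i$. Thus $h(x)$ equals both $a$ and $b$, a contradiction.
\end{proof}

The second obstruction concerns existence rather than uniqueness, and no
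treatment of persistent places can remove it.

\begin{exa}
Let $M$ be an occurrence p-net with $\fE(M)\cong E_\times$, the locally
connected \ev\ of Example~\ref{ex:incomp}. Let $O$ be an ordinary
occurrence net with two transitions $x,y$, where $x$ produces a place $s$
consumed by $y$. The partial map $a,c\mapsto x$, $e\mapsto y$ is a morphism
$E_\times\to\fE(O)$. It is not induced by a morphism $M\to O$. Otherwise
$\pre e$ would contain a non-persistent, non-initial place related to $s$,
and its only producer would be a cause of $e$.
\end{exa}

\subsection{The free net of an event structure}

The free net has a persistent place for every guard, not only for the
minimal or connected ones. Its non-persistent places come from bundles.
Suppose that $X\neq\emptyset$ and $Y$ are exclusive sets, and that $X$ is a
guard of every $e\in Y$. They are disjoint by Lemma~\ref{le:bundle}(1). Let
$G(X,Y)$ be the bipartite graph on $X\cup Y$ in which each $e\in Y$ is
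adjacent to the elements of $X_e$.

\begin{defi}[p-net of an \ev]\label{de:N}
The transitions of $\fN(E)$ are the events of $E$. Its places are pairs
$\pair XY$ of sets of events, with producers $X$ and consumers $Y$. They
are of three kinds, kept disjoint by a tag:
\begin{enumerate}
\item[(i)] initial places $\pair\emptyset Y$, with $Y$ exclusive;
\item[(ii)] persistent places $\pair XY$, with $X\neq\emptyset$ a guard of
  every $e\in Y$;
\item[(iii)] non-persistent places $\pair XY$, with $X\neq\emptyset$ and
  $Y$ exclusive, $X$ a guard of every $e\in Y$, and $G(X,Y)$ connected.
\end{enumerate}
\end{defi}

Each event $e$ consumes from $\pair\emptyset{\{e\}}$, so this is a p-net.
It is usually not irredundant: $\fN(E_\wedge)$ has the persistent place
$\pair{\{a,c\}}{\{c\}}$. It also has the persistent place
$\pair{\{a,b\}}{\{c\}}$, which will be the inverse image of $o$ in
$O_\vee$.

\begin{lem}[unit]\label{le:unit}
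$\fN(E)$ is a flow p-net, and the identity on events is an isomorphism
$\eta_E:E\to\fE\fN(E)$. The same is true if the places of kind (iii) are
deleted.
\end{lem}

\begin{proof}
Let $C$ be a configuration of $E$. We claim that $C\vdash e$ iff every
place in $\pre e$ is initial or has a producer in $C$. One direction is the
definition of guard. For the other, let $C\nvdash e$. By monotonicity no
subset of $C$ enables $e$, so $E\setminus C$ is a guard of $e$. Then
$\pair{E\setminus C}{\{e\}}$ is a place of kind (ii) with no producer in
$C$.

Next we show by induction that firing sequences and runs coincide. Let
$\sigma$ be both, with event set $C$. If $\sigma e$ is a run, each place
$\pair XY\in\pre e$ has received a token, by the claim. If the place is
non-persistent then $Y\cap C=\emptyset$, since $Y$ is exclusive, so the
token is still there. Hence $e$ can fire. Conversely, suppose $e$ can fire
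after $\sigma$. Then $C\vdash e$ by the claim. The initial place
$\pair\emptyset{\{e\}}$ shows that $e\notin C$, and the initial places
$\pair\emptyset{\{e,e'\}}$ with $e\#e'$ show that $e$ is consistent with
$C$. So $\sigma e$ is a run.

By liveness every transition fires. A run contains at most one producer of
a place of kind (iii), so $\fN(E)$ is a flow p-net. Finally, $E$ and
$\fE\fN(E)$ have the same runs, hence the same configurations and
conflicts, and by the claim a configuration enables the same events in
both. No step relied on the presence of places of kind (iii).
\end{proof}

Without places of kind (iii) the net is an occurrence p-net. Thus, up to
isomorphism, every \ev\ is the \ev\ of an occurrence p-net. Those places
are needed for freeness.

\begin{thm}[coreflection between $\FN_\star$ and $\ES$]\label{th:flow}
Let $O$ be a flow p-net and $f:E\to\fE(O)$ a morphism. Exactly one
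separated morphism $\fN(E)\to O$ acts as $f$ on transitions, and every
morphism that acts as $f$ on transitions is equivalent to it. Consequently
$\fN$ extends to a full and faithful left adjoint of
$\fE:\FN_\star\to\ES$.
\end{thm}

\begin{proof}
Conditions (M1)--(M4) constrain the inverse image of each place of $O$
independently of the others. So fix a place $b$ and put $X=f^{-1}(\pre b)$
and $Y=f^{-1}(\post b)$. By Lemmas~\ref{le:E} and~\ref{le:bundle}(3), $X$
and $Y$ are exclusive if $b$ is non-persistent, and $X$ is a guard of every
$e\in Y$ if $b$ is not initial. We determine the sets $Q$ of places of
$\fN(E)$ that can serve as the inverse image of $b$.

\emph{Case 1: $b$ is initial.} Then $X=\emptyset$, so by (M3) all places in
$Q$ are of kind (i). By (M2) and (M4), the only solution is
$Q=\{\pair\emptyset Y\}$.

\emph{Case 2: $b$ is not initial and $X=\emptyset$.} Then $Y=\emptyset$,
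since guards are non-empty. By (M2) and (M3), the only solution is
$Q=\emptyset$.

\emph{Case 3: $b$ is persistent and $X\neq\emptyset$.} The only solution
with $|Q|\le1$ is the singleton of the place $\pair XY$ of kind (ii).

\emph{Case 4: $b$ is non-persistent and $X\neq\emptyset$.} A solution is a
family of places $\pair{X^j}{Y^j}$ of kind (iii) such that $X$ is the
disjoint union of the $X^j$ and $Y$ that of the $Y^j$. In such a family,
Lemma~\ref{le:bundle}(2) gives $X_e\subseteq X^j$ for $e\in Y^j$. So no
edge of $G(X,Y)$ leaves $X^j\cup Y^j$, and the subgraph induced on this set
is the connected graph $G(X^j,Y^j)$. The family must therefore be that of
the connected components of $G(X,Y)$. Conversely, each component meets $X$,
because the sets $X_e$ are non-empty, and it is a place of kind (iii) by
Lemma~\ref{le:bundle}(2). So there is exactly one solution.

Separation was used only in Case~3, which proves the first two claims. They
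say that $\eta_E$ is a universal arrow to $\fE$, both on $\FN_{\mathrm s}$
and on $\FN_\approx$. As $\eta_E$ is an isomorphism, the left adjoint is
full and faithful.
\end{proof}

\subsection{The chain of coreflections}

It remains to see when the free net lies in the target of the unfolding.

\begin{lem}[bundle-freeness vs occurrence p-nets]\label{le:occ}
$\fN(E)$ is an occurrence p-net iff $E$ is bundle-free. Moreover, $\fE(O)$
is bundle-free for every ordinary occurrence net $O$.
\end{lem}

\begin{proof}
Let $E$ be bundle-free and $\pair XY$ a place of kind (iii). Each $e\in Y$
has exactly one neighbour in $G(X,Y)$, so connectedness forces $|X|=1$.
Conversely, if a bundle $X$ of $e$ contains no cause of $e$, then
$\pair{X_e}{\{e\}}$ is a place of kind (iii) with at least two producers.

In an ordinary occurrence net, take the producers of the places in
$\pre e$, then the producers of the places in their pre-sets, and so on.
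The resulting set is contained in every configuration enabling $e$. It is
itself such a configuration, as one sees by restricting to it a run that
enables $e$. So its elements are causes of $e$, and every guard of $e$
contains one of them.
\end{proof}

\begin{thm}[coreflection between $\PN_\star$ and $\bES$]\label{th:chain}
There is a chain of coreflections, with left adjoints pointing to the
right,
\[
\xymatrix@C=3.4pc{
\cES\ar@<-1ex>[r]_-{\subseteq} &
\bES\ar@<-1ex>[l]\ar@<-1ex>[r]_-{\fN} &
\ON_\star\ar@<-1ex>[l]_-{\fB\fE}\ar@<-1ex>[r]_-{\subseteq} &
\PN_\star\ar@<-1ex>[l]_-{\fU}}
\]
On ordinary nets, the right adjoint $\fB\fE\fU:\PN_\star\to\bES$ is
naturally isomorphic to Winskel's semantics $\fE\fU$.
\end{thm}

\begin{proof}
The rightmost link is Proposition~\ref{pr:unf}. Let $K$ be bundle-free and
$O$ an occurrence p-net. By Lemma~\ref{le:occ}, $\fN(K)$ is an occurrence
p-net. Theorem~\ref{th:flow} and Proposition~\ref{pr:B} give natural
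bijections
\[
\ON_\star(\fN(K),O)\;\cong\;\ES(K,\fE(O))\;\cong\;\bES(K,\fB\fE(O)),
\]
and $\fN$ is full and faithful. The leftmost link is the coreflection
of~\cite{BCG}, restricted by Lemma~\ref{le:conn}. For an ordinary net $N$,
the \ev\ $\fE\fU(N)$ is bundle-free by Lemma~\ref{le:occ}, so the counit
$\beta$ is an isomorphism there.
\end{proof}

In particular, weak prime domains coreflect into all p-nets, as prime
algebraic domains do into safe nets. The case $\star={\approx}$ also
describes what happens in the unmodified category $\PN$. Every morphism
$K\to\fB\fE\fU(N)$ comes from a net morphism $\fN(K)\to N$, which is unique
except for its action on persistent places.

\section{Optimality}
\label{sec:max}

One may wonder whether other morphisms, or another semantics, would allow
more event structures in Theorem~\ref{th:chain}. We show that they would
not, by an argument that looks only at maps into ordinary nets.

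\begin{defi}[standard category of p-nets]
A \emph{test net} is a safe ordinary net with finitely many places. A
category $\mathsf C$ is \emph{standard} if its objects are p-nets and
include the test nets, and its arrows into test nets are the morphisms of
Definition~\ref{de:mor}, composed as usual with the morphisms between test
nets.
\end{defi}

Nothing is assumed about arrows into other nets. The categories $\PN$ and
$\PN_\star$ are standard, as are their full subcategories of safe nets and
the category of p-nets of~\cite{BBC} (isolated places being discarded).

Given an ordinary net $A$ and a set $X$ of its transitions, let $A[X]$ be
obtained by adding non-initial places $s,r$ and a transition $z$, with
$\pre z=\{s\}$, $\post z=\{r\}$ and $\pre s=X$. The morphism
$\rho_A:A[X]\to A$ forgets $s$, $r$ and $z$.

\begin{lem}[a pullback]\label{le:pb}
Let $\alpha:A\to D$ be a morphism of ordinary nets that is total on
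transitions, let $a$ be a transition of $D$, and let $X=\alpha^{-1}(a)$.
Extend $\alpha$ to $\alpha^+$ by the identity on $s,r,z$. If the four nets
are test nets, the square
\[
\xymatrix@R=1.5pc{
A[X]\ar[r]^-{\alpha^+}\ar[d]_{\rho_A} & D[\{a\}]\ar[d]^{\rho_D}\\
A\ar[r]_{\alpha} & D}
\]
is a pullback in every standard category.
\end{lem}

\begin{proof}
Let $h_1:M\to A$ and $h_2:M\to D[\{a\}]$ satisfy $\alpha h_1=\rho_Dh_2$. A
mediating morphism $h$ must have the inverse images of $h_1$ on the items
of $A$, and those of $h_2$ on $s,r,z$. Define $h$ in this way. It is a
partial function on transitions: as $\alpha$ is total, $h_1(t)$ is
undefined when $h_2(t)=z$. Conditions (M1)--(M4) hold at the places of $A$
because they hold for $h_1$. They hold at $s$ and $r$ because they hold for
$h_2$, and $h^{-1}(X)=h_2^{-1}(a)$. Finally $\rho_Ah=h_1$, and
$\alpha^+h=h_2$ follows from $\alpha h_1=\rho_Dh_2$.
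\end{proof}

\begin{thm}[maximality of bundle-free \ev s]\label{th:max}
Let $\mathsf C$ be standard and let $R:\mathsf C\to\ES$ be a functor whose
restriction to test nets is naturally isomorphic to $\fE\fU$. If there is a
universal arrow from $E$ to $R$, then $E$ is bundle-free. Hence, if $R$
takes values in a full subcategory $\mathsf A$ of $\ES$ and
$R:\mathsf C\to\mathsf A$ has a left adjoint, then
$\mathsf A\subseteq\bES$.
\end{thm}

\begin{proof}
Let $X$ be a bundle of $e$. Let $A$ have one initial place, consumed by a
transition $x$ for each $x\in X$. Let $D$ have one initial place, consumed
by a single transition $a$. There are no other places. Let $\alpha:A\to D$
send place to place and every $x$ to $a$. The nets $A$, $D$ and $D[\{a\}]$
are occurrence nets, which we identify with their unfoldings. The unfolding
of $A[X]$ has transitions $x$ and $z_x$ for $x\in X$, and $x$ is a cause of
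$z_x$.

Let $f_1:E\to\fE(A)$ be the identity on $X$. Let $f_2:E\to\fE(D[\{a\}])$
send $X$ to $a$ and $e$ to $z$; recall that $e\notin X$. Both are undefined
elsewhere. They are morphisms because $X$ is a bundle of $e$, and they have
the same composite into $\fE(D)$.

The functor $\ES(E,R(-))$ is representable, so it preserves the pullback of
Lemma~\ref{le:pb}. We obtain $g:E\to\fE\fU(A[X])$ whose composites with the
two projections are $f_1$ and $f_2$. From $f_2(e)=z$ we get $g(e)=z_x$ for
some $x\in X$, and from $f_1$ we get $g^{-1}(x)=\{x\}$. By
Lemma~\ref{le:bundle}(3), $x$ is a cause of $e$.
\end{proof}

By Theorem~\ref{th:chain} the bound is attained. By
Example~\ref{ex:incomp}, the locally connected \ev s exceed it. The last
theorem no longer asks that the semantics be Winskel's on nets with
backward conflicts or cycles.

\begin{thm}[no adjunction with all \ev s]\label{th:nogo}
Let $\mathsf C$ be standard and let $R:\mathsf C\to\ES$ be a functor whose
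restriction to finite ordinary occurrence nets is naturally isomorphic to
$\fE$. Then $R$ has no left adjoint.
\end{thm}

\begin{proof}
Suppose it has one, and identify $R$ with $\fE$ on finite ordinary
occurrence nets. We write $t:U\to U'$ for a transition with pre-set $U$ and
post-set $U'$. Let $L$ be the loop with initial place $w$ and transition
$t:\{w\}\to\{w\}$. Let $H$ be the chain with initial place $w_0$ and
transitions $c_i:\{w_{i-1}\}\to\{w_i\}$ for $i=1,2,3$. Let $k:H\to L$ send
each $w_i$ to $w$ and each $c_i$ to $t$.

\emph{Step 1: $R(k)$ is undefined on $c_3$.} Let $A$ have initial places
$p,q,q'$, a further place $p'$, and transitions
\[
x:\{p,q'\}\to\{p'\},\qquad a_1:\{p',q\}\to\emptyset,\qquad
a_2:\{p,q\}\to\emptyset .
\]
Let $D$ have initial places $q,q'$ and transitions $x:\{q'\}\to\emptyset$
and $a:\{q\}\to\emptyset$. Let $\alpha:A\to D$ be the identity on $x,q,q'$,
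send $a_1,a_2$ to $a$, and forget $p,p'$. The nets $A$, $D$ and $D[\{a\}]$
are occurrence nets. The net $P=A[\{a_1,a_2\}]$ is a flow net with maximal
firing sequences $xa_1z$ and $a_2z$. Its unfolding $W$ has two copies
$z_1,z_2$ of $z$, which follow $a_1$ and $a_2$ respectively. Let
$\varepsilon:W\to P$ be the folding.

As a right adjoint, $R$ preserves the pullback of Lemma~\ref{le:pb}. So
there is $g:\fE(P)\to R(P)$ with $R(\rho_A)g=\fE(\rho_A)$ and
$R(\alpha^+)g=\fE(\alpha^+)$. The morphisms $R(\varepsilon)$ and
$g\,\fE(\varepsilon)$ have the same composites with both projections, hence
they are equal. Thus $R(\varepsilon)$ does not distinguish $z_1$ from
$z_2$.

Let $\ell:P\to L$ send $p,p',s,r$ to $w$ and all transitions to $t$, and
forget $q,q'$. Let $d:W\to H$ be given on transitions by
\[
x,a_2\mapsto c_1,\qquad a_1,z_2\mapsto c_2,\qquad z_1\mapsto c_3 .
\]
On places, $d$ forgets $q,q'$, sends $p$ to $w_0$, and sends the place
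produced by a transition over $c_i$ to $w_i$. Both are morphisms, and
$kd=\ell\varepsilon$. Therefore $R(k)\fE(d)=R(\ell)R(\varepsilon)$, and
$R(k)$ does not distinguish $c_3=d(z_1)$ from $c_2=d(z_2)$. These events
are distinct and consistent, so $R(k)$ is undefined on both.

\emph{Step 2: this is impossible.} Obtain $H^+$ from $H$ by adding a place
$w_2'$ to the post-set of $c_2$. Let $\iota:H^+\to H$ forget $w_2'$. Let
$\tau:H^+\to H$ be the identity on $w_0,w_1,c_1,c_2$, send $w_2'$ to $w_2$,
and forget $w_2,c_3,w_3$. By Step~1, $R(k\iota)=R(k\tau)$.

Let $\theta:M\to H^+$ be the counit of the adjunction at $H^+$. By
naturality, $k\iota\theta=k\tau\theta$. As $k\iota$ is defined on $c_3$ and
$k\tau$ is not, $\theta$ sends no transition to $c_3$. A place of $M$
related to $w_3$ would then be isolated, so there is none. Thus $\theta$
factors through the occurrence net obtained from $H^+$ by deleting $c_3$
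and $w_3$, and $c_3$ is not in the image of $R(\theta)$. But $R(\theta)$
has a right inverse, by the triangle identity.
\end{proof}

For instance, the full embedding $\fN:\ES\to\PN_\star$ has no right
adjoint, since by Theorem~\ref{th:flow} such an adjoint would agree with
$\fE$ on flow p-nets.

\section{Conclusions}
\label{sec:conc}

Persistent places suffice to represent every event structure with binary
conflict, together with its morphisms, and every p-net has a universal
event structure semantics. Neither irredundancy nor local connectedness is
needed, provided that morphisms do not merge persistent places or are
compared without regard to them. The two facts do not combine into an
adjunction between all event structures and all nets. The obstacle is not
parallel causality, which persistence handles well. It is \emph{exclusive}
causality, which a non-persistent place can also express and which the
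unfolding must then resolve. Bundle-freeness is exactly the condition that
avoids it.

We have not treated nets with weights or with several initial tokens in a
place, nor event structures with non-binary conflict. For the former it
seems natural to combine the present constructions with the methods
of~\cite{HW,Kock,LP}.

\end{document}
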